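\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\E}{{\cal E}}
\newcommand{\V}{{\cal V}}
\newcommand{\LL}{{\cal L}}
\newcommand{\Ball}{{\rm B}}
\newcommand{\PP}{{\bf P}}
\newcommand{\EE}{{\bf E}}
\newcommand{\ind}{{\bf 1}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\rate}{\operatorname{rate}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{examples}[theorem]{Examples}

\title{Speed of equidistribution of the preimages\\ of a polynomial correspondence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
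\maketitle

\begin{abstract}
Let $F$ be a polynomial correspondence of $\C^k$ with \L ojasiewicz exponent $l>1$. We show that the preimages of a point equidistribute more slowly than the generic exponential bound only when they put too much mass on, or very near, the critical values. Above that bound, we obtain the exact uniform rate for every $F$, and the exact rate at every point for finite unions of polynomial maps and for endomorphisms of $\P^k$. For every $F$, we characterize by a Diophantine condition the points where the speed is exponential. At other non-exceptional points it can be arbitrarily slow.
\end{abstract}

\noindent{\it Keywords:} Correspondence, Equilibrium measure, Exceptional set, Speed of convergence, Periodic subvariety

\section{Introduction}

A point $z$ is {\it exceptional} for a polynomial correspondence $F$ of $\C^k$ if the probability measures $\mu^z_n$, equidistributed on its preimages of order $n$, do not tend to the equilibrium measure $\mu$. When the \L ojasiewicz exponent $l$ is larger than $1$, Dinh \cite{D} constructed $\mu$ and proved that $z$ is exceptional exactly when its backward orbit meets a certain algebraic set $\E_0$. His estimates give an exponential speed outside a pluripolar set, but no speed at a prescribed point. That speed is the subject of this article.

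More is known for an endomorphism of $\P^k$ of algebraic degree $q$. In dimension one, Drasin and Okuyama \cite{DO} found the exponential rate $1/q$, together with the slower rate at the superattracting periodic points. Hao and Ji \cite{HJ} and Okuyama \cite{O} refined the first bound to ${\rm O}(nq^{-n})$. In every dimension, Dinh and Sibony \cite{DS2} obtained any rate $\theta>1/q$ outside an algebraic set depending on $\theta$. Liu, Yang and You \cite{LYY} recently proved that the speed is exponential at every non-exceptional point, with an unspecified exponent. They also showed by an example that the multiplicity at a fixed point can slow it down. For correspondences on compact K\"ahler manifolds, the equilibrium measure was constructed in \cite{DS1}, and Luo and Vergamini \cite{LV} proved uniform exponential convergence under a hypothesis of small local multiplicities.

Here we make no hypothesis on the multiplicities. Let $\Delta_n(z)$ be the norm of $\mu^z_n-\mu$ in the dual of ${\cal C}^2$, and let $\Sigma$ be a hypersurface containing the critical values of $F$. In Section 2 we define a number $\lambda\leq 1/l$ which bounds the rate at generic points. It cannot be lowered in general, as one sees for the map $z\mapsto z^q$ at the point $2$. For a sequence $a_n\geq0$, put
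$$\rate a_n:=\max\big(\lambda,\ \limsup a_n^{1/n}\big).$$
Thus we do not distinguish between rates below $\lambda$, and we ignore subexponential factors. We compare the three quantities
$$\rho(z):=\rate\Delta_n(z),\qquad \kappa(z):=\rate\mu^z_n(\Sigma),$$
$$\kappa^+(z):=\rate\mu^z_n\big\{\dist(\cdot,\Sigma)\leq\exp(-e^{\sqrt n})\big\}.$$

Section 3 gives upper bounds for $\Delta_n(z)$ at all points (Theorem 3.1). In Section 4 we prove the corresponding lower bound and deduce that
$$\kappa(z)\leq\rho(z)\leq\kappa^+(z)\qquad\mbox{for every }z.$$
The rate of uniform convergence on large balls is exactly $\sup\kappa$. It is smaller than $1$ if and only if $\E_0$ is empty (Corollary 4.2).

In Section 5 we show that the speed at $z$ is exponential if and only if
$$\sup_n\int\Big(\log^+\frac1{\dist(\cdot,\E_0)}\Big)^s{\rm d}\mu^z_n<\infty\qquad\mbox{for some }s>0.$$
This holds at every non-exceptional algebraic point when $F$ is defined over $\Qbar$. It can fail at other non-exceptional points, so the theorem of Liu, Yang and You does not extend to correspondences. We also prove that $\rho=\kappa^+$ everywhere when $\mu$ is moderate, in particular for finite unions of polynomial maps. Neither $\rho=\kappa$ nor $\rho=\kappa^+$ holds for all correspondences (Examples 5.5). When $\mu$ is not moderate, we have no closed formula for $\rho$ at every point.

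In Section 6 we prove that $\rho=\kappa$ for maps. For an endomorphism $f$ of $\P^k$ and any point $x$, the result reads
$$\rho(x)=\max\Big(\frac1q,\ \sup_{B\ni x}\frac{m_B^{1/p}}{q^{\codim B}}\Big).$$
Here $B$ runs through the proper irreducible periodic subvarieties containing $x$, $p$ is the period of $B$, and $m_B$ is the local degree of $f^p$ at a generic point of $B$.

The construction of inverse branches on discs, where the lost branches are counted by intersection with the postcritical set, goes back to Lyubich \cite{L} and Briend--Duval \cite{BD}. It was adapted to correspondences in \cite{D}, from which we also take the use of series of plurisubharmonic (p.s.h.) functions. An induction on algebraic subsets and a logarithmic dependence on the distance to an algebraic set already appear in \cite{DS2}. What we add is to restart the construction from each lost branch, as in renewal theory, and to obtain lower bounds from an estimate on the escape from neighbourhoods of algebraic sets.

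Throughout, $\Ball(z,r)$ is the Euclidean ball. For an algebraic set $A$ we put
$$\V_A(R):=\{\dist(\cdot,A)\leq e^{-R}\},\qquad h_A:=\log^+\frac1{\dist(\cdot,A)},$$
with $\V_\emptyset(R)=\emptyset$ and $h_\emptyset=0$. The letters $C,c$ denote positive constants which may change from line to line.

\section{Polynomial correspondences}

The {\it graph} of a polynomial correspondence $F$ is a positive algebraic $k$-chain $Y$ in $\C^k\times\C^k$ on which both projections $\pi_1,\pi_2$ are proper. One puts $F=\pi_2\circ(\pi_{1|Y})^{-1}$. Let $d$ be the degree of $\pi_{2|Y}$. The fibre $F^{-n}(z)$ consists of $d^n$ points, always counted with multiplicity, and depends continuously on $z$. The image by $F$ of a proper algebraic set is a proper algebraic set. In the whole article we assume that $\|y\|\geq c\|x\|^l$ for large $(x,y)\in Y$, with $l>1$. Put
$$\mu^z_n:=d^{-n}\sum_{x\in F^{-n}(z)}\delta_x,\qquad \Lambda\psi(z):=\langle\mu^z_1,\psi\rangle .$$
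The operator $\Lambda$ preserves continuous functions and p.s.h.\ functions.

Let $\LL$ be the class of p.s.h.\ functions $v$ on $\C^k$ with $v\leq\log^+\|z\|+{\rm O}(1)$. We use the following two results of \cite[Theorem 2.1 and Corollary 3.10]{D}.
\begin{itemize}
\item The equilibrium measure $\mu$ is a probability measure with compact support. It integrates the functions of $\LL$ and satisfies $\langle\mu,\Lambda\psi\rangle=\langle\mu,\psi\rangle$. In particular it gives no mass to proper algebraic sets.
\item The set $\E$ of points $z$ such that $\mu^z_n\not\to\mu$ equals $\bigcup_{m\geq0}F^m(\E_0)$, where $\E_0$ is the largest proper algebraic set with $F^{-1}(\E_0)=\E_0$.
\end{itemize}

Fix $r>1$ so large that $K:=\overline\Ball(0,r)$ and $V:=\Ball(0,2r)$ satisfy $F^{-1}(\overline V)\subset K$, that $K$ contains the support of $\mu$, and that every point has $F^{-n}(z)\subset K$ for large $n$. Any large $r$ will do, so when we study a given point we may assume that it lies in $K$. Fix also a hypersurface $\Sigma=\{P=0\}$ outside which $\pi_2$, restricted to the support of $Y$, is an unramified covering.

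Put $\varphi:=\frac12\log(1+\|z\|^2)$, and let $\lambda_n>0$ be the smallest number such that $\Lambda^n\varphi\in\lambda_n\LL$. Then $\Lambda^n\LL\subset\lambda_n\LL$, $\lambda_{n+m}\leq\lambda_n\lambda_m$ and $\lambda_1\leq1/l$. We define
$$\lambda:=\lim\lambda_n^{1/n}\leq 1/l,\qquad \Delta_n(z):=\sup_{\|\chi\|_{{\cal C}^2}\leq1}|\langle\mu^z_n-\mu,\chi\rangle|.$$
The functions $\rho,\kappa,\kappa^+$ are those of the introduction. They take their values in $[\lambda,1]$.

The family $\LL_0:=\{v\in\LL:\ \sup_Vv=0\}$ is compact in $L^1_{\rm loc}$. For $R\geq1$, let $\LL(R)$ be the set of functions in $\LL$ which are $e^R$-Lipschitz on $V$. It contains $\varphi$. For $\psi\in\LL$, write
$$\psi_n:=\Lambda^n\psi-\langle\mu,\psi\rangle .$$
The next two lemmas are variants of estimates in \cite[Section 2]{D}.

\begin{lemma}
There is a constant $C_0$ such that $\langle\mu,v\rangle\geq-C_0$ for all $v\in\LL_0$. For $\psi\in\LL$ we have $\psi_n=\lambda_n(v+c)$ with $v\in\LL_0$ and $0\leq c\leq C_0$. In particular, $\psi_n\leq C_0\lambda_n$ on $V$, and the mean of $\psi_n$ on a sphere of centre $z\in K$ and radius $\varrho\leq1$ is at least $-C\lambda_n(1+\log(1/\varrho))$. If $\psi\in\LL(R)$, then $|\psi_n|\leq CR$ on $K$.
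\end{lemma}

\begin{proof}
If there were $v_j\in\LL_0$ with $\langle\mu,v_j\rangle\leq-2^j$, then $\sum_{j\geq1}2^{-j}v_j$ would be a function of $\LL$ which is not $\mu$-integrable. This gives $C_0$. Since $\psi_n\in\lambda_n\LL$, we can write $\psi_n=\lambda_n(v+c)$ with $v\in\LL_0$. As $\langle\mu,\psi_n\rangle=0$, we have $c=-\langle\mu,v\rangle\in[0,C_0]$. The spherical mean of $v$ is a convex function of $\log\varrho$ with slope at most $1$, and it is bounded below at $\varrho=1$ by compactness. For $\psi\in\LL(R)$, take $n=0$ and $\varrho=e^{-R}$. We get $|\psi_0|\leq CR$ on $K$, hence the same bound for $\psi_n=\Lambda^n\psi_0$.
\end{proof}

\begin{lemma}
On $K$ we have $C^{-1}|\varphi_n|\leq\Delta_n\leq C(C_0\lambda_n-\varphi_n)$. Consequently
$$\rho(z)=\rate|\varphi_n(z)|=\rate\max(-\varphi_n(z),0).$$
Moreover, $\rho(z)=\max_{F^{-1}(z)}\rho$ and $\kappa(z)=\max_{F^{-1}(z)}\kappa$.
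\end{lemma}

\begin{proof}
All the measures are carried by $K$, so the first inequality is clear and we may use test functions $\chi$ supported in $V$. If $\|\chi\|_{{\cal C}^2}\leq1$, then $\varphi\pm\epsilon\chi\in\LL$ for a fixed $\epsilon>0$. Lemma 2.1 gives $\varphi_n(z)\pm\epsilon\langle\mu^z_n-\mu,\chi\rangle\leq C_0\lambda_n$, which is the second inequality. For the last assertion, $\varphi_{n+1}(z)$ and $\mu^z_{n+1}(\Sigma)$ are the means of $\varphi_n(w)$ and $\mu^w_n(\Sigma)$ over $w\in F^{-1}(z)$, and $\varphi_n\leq C_0\lambda_n$.
\end{proof}

By Lemma 2.1, for $t>\lambda$ the series
$$\Phi_t:=\sum_{n\geq0}t^{-n}\varphi_n \eqno(2.1)$$
defines a function in $C\LL$ with $\langle\mu,\Phi_t\rangle=0$. By Lemma 2.2 it equals $-\infty$ wherever $\rho>t$. Hence $\rho=\lambda$ outside a pluripolar set.

We shall use the \L ojasiewicz inequality \cite[Corollary 2.6.7]{BCR}. It states that if $u,v\geq0$ are continuous semi-algebraic functions on a compact semi-algebraic set and $\{u=0\}\subset\{v=0\}$, then $u\geq cv^b$ for some $b,c>0$.

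\begin{lemma}
{\rm (i)} For a nonzero polynomial $Q$, the product $Q_n(z):=\prod_{x\in F^{-n}(z)}Q(x)$ is a nonzero polynomial of degree at most $d^n\lambda_n\deg Q$.

{\rm (ii)} For an algebraic set $A$, the function $z\mapsto\mu^z_n(A)$ is upper semicontinuous for the Zariski topology.

{\rm (iii)} There are $C$ and $0<\beta<1$ such that, for all $n$ and all $z,z'\in\overline V$, the points of $F^{-n}(z)$ and $F^{-n}(z')$ can be matched at distances at most $C\|z-z'\|^{\beta^n}$.
\end{lemma}

\begin{proof}
The function $Q_n$ is continuous, and holomorphic outside a hypersurface, so it is entire. The identity $\log|Q_n|=d^n\Lambda^n\log|Q|$ gives (i). For (ii), note that at least $j$ points of $F^{-n}(z)$ lie in $A$ if and only if $X^j$ divides $\prod_{x\in F^{-n}(z)}(X-Q(x))$ for every $Q$ in the ideal of $A$. These are polynomial conditions on $z$. For $n=1$, (iii) is the \L ojasiewicz inequality applied to $\|z-z'\|$ and to the matching distance. The general case follows by iteration.
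\end{proof}

Here is a consequence of (iii). Given algebraic sets $A,B$ and an integer $n$, there is $0<c<1$ such that, for large $R$,
$$\mu^w_n(\V_A(cR))\geq\min_{x\in B}\mu^x_n(A)\qquad\mbox{for all }w\in K\cap\V_B(R). \eqno(2.2)$$

Finally, let $\PP$ be the uniform product measure on the space of infinite words in $d$ letters, and let $\EE$ be the expectation. A {\it random backward orbit} of $z$ is a sequence of functions $z_0=z,z_1,z_2,\ldots$ on this space such that $z_n$ depends only on the first $n$ letters, and $z_{n+1}$ runs through $F^{-1}(z_n)$ when the next letter varies. The law of $z_n$ is $\mu^z_n$. A {\it stopping time} is a function $\sigma$ with values in $\{0,1,\ldots,\infty\}$ such that the event $\{\sigma=m\}$ depends only on the first $m$ letters.

\section{Equidistribution of preimages: upper bounds}

For a proper algebraic set $A$ and an irreducible component $Z$ of $A$, put
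$$g_n(Z):=\min_{w\in Z}\mu^w_n(A).$$
By Lemma 2.3, this minimum is attained on a Zariski open subset of $Z$. We say that $A$ is {\it $\theta$-recurrent} if $\limsup g_n(Z)^{1/n}\geq\theta$ for every component $Z$.

\begin{theorem}
Let $\lambda<\theta\leq1$. There exist a $\theta$-recurrent algebraic set $A=A_\theta\subset\Sigma$, possibly empty, and constants $C$ and $t\in(\lambda,\theta)$ such that, for all $z\in K$, $n\geq0$ and $R\geq1$,
\begin{align}
\Delta_n(z)&\leq CRt^n+C\sum_{m=0}^n\mu^z_m(\V_A(R)),\tag{3.1}\\
\Delta_n(z)&\leq CR\Big(t^n+\sum_{m=0}^nt^{n-m}\mu^z_m(\V_A(R))\Big).\tag{3.2}
\end{align}
Moreover, the following properties of a point $z\in\C^k$ are equivalent:
\begin{enumerate}
\item[\rm (i)] $z\in\bigcup_{m\geq0}F^m(A)$;
\item[\rm (ii)] $\kappa(z)\geq\theta$;
\item[\rm (iii)] $\limsup\mu^z_n(B)^{1/n}\geq\theta$ for some proper algebraic set $B$.
\end{enumerate}
For $\theta=1$ they are equivalent to $z\in\E$.
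\end{theorem}

In particular, $\kappa$ does not depend on the choice of $\Sigma$.

The idea is to pull back a very small disc centred at $z$ along a random backward orbit, and to stop when it meets $\Sigma$. The orbits which are not stopped contribute only the generic error. Near a component of $\Sigma$ to which few orbits return, we can start again at a bounded cost. This allows us to replace that component by a smaller set.

We call an algebraic set $A$ {\it admissible} if there are constants $C$ and $t\in(\lambda,\theta)$ with the following property. For all $z\in K$, $R\geq1$ and $\psi\in\LL(R)$, a random backward orbit of $z$ has a stopping time $\sigma$ such that
\begin{enumerate}
\item[(a)] $z_\sigma\in\V_A(R)$ whenever $\sigma<\infty$;
\item[(b)] $\PP(\sigma=m)\leq Ct^m$ for all $m\geq0$;
\item[(c)] $|\psi_n(z)|\leq CRt^n+\EE\big[|\psi_{n-\sigma}(z_\sigma)|;\ \sigma\leq n\big]$ for all $n\geq0$.
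\end{enumerate}
Two random backward orbits of $z$ differ only by a relabelling of the words, so the choice of the orbit does not matter.

\begin{lemma}
The hypersurface $\Sigma$ is admissible.
\end{lemma}

\begin{proof}
Fix $\lambda<\tau<t<\theta$. For a unit vector $\xi$, let $M_n(\xi,\varrho)$ be the mean of $\psi_n(z+\zeta\xi)$ on the circle $|\zeta|=\varrho$. By Lemma 2.1, the sum $\sum_n\tau^{-n}(C_0\lambda_n-M_n(\xi,1))$ has nonnegative terms, and its average in $\xi$ is at most $C$. We can therefore choose $\xi$ such that this sum is at most $C$ and the line $z+\C\xi$ lies in none of the sets $F^m(\Sigma)$. Since $\psi_n\in\lambda_n\LL$, convexity in $\log\varrho$ gives
$$M_n(\xi,\varrho)\geq-C\tau^n\big(1+\log(1/\varrho)\big)\qquad\mbox{for }\varrho\leq1. \eqno(3.3)$$

Put $\eta:=e^{-R}/\diam V$ and $D_m:=\{|\zeta|<\eta^m\}$. We construct holomorphic maps $\gamma_m:D_m\to V$, depending on the first $m$ letters, with $\gamma_m(0)=z_m$. We start with $\gamma_0(\zeta):=z+\zeta\xi$. If $\gamma_m(D_{m+1})$ meets $\Sigma$, we put $\sigma:=m$ and stop. Otherwise there are $d$ holomorphic maps on $D_{m+1}$ whose values at $\zeta$ form the fibre $F^{-1}(\gamma_m(\zeta))$. These are the maps $\gamma_{m+1}$, indexed by the next letter. If we never stop, we put $\sigma:=\infty$. The Schwarz lemma gives
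$$\|\gamma_m(\zeta)-z_m\|\leq\diam V\cdot\eta^{-m}|\zeta|\qquad\mbox{on }D_m. \eqno(3.4)$$
This proves (a).

Consider the product of the functions $P\circ\gamma_m$ over the words of length $m$ with $\sigma\geq m$. On $D_m$, it divides the nonzero polynomial $P_m(z+\zeta\xi)$ of Lemma 2.3, because the quotient is bounded. Each word with $\sigma=m$ contributes a zero. Hence $\PP(\sigma=m)\leq\lambda_m\deg P$, which proves (b).

Since $\psi_{j+1}=\Lambda\psi_j$, for $\zeta\in D_n$ we have
$$\psi_n(z+\zeta\xi)=\EE\big[\psi_{n-\sigma}(\gamma_\sigma(\zeta));\ \sigma\leq n\big]+\EE\big[\psi_0(\gamma_n(\zeta));\ \sigma>n\big].$$
We compare this identity at $0$ and on the circle $|\zeta|=\varrho:=\eta^{n+1}\tau^n$. By (3.4) and the Lipschitz bound on $\psi$, the second term changes by at most $\tau^n$. On the circle, the first term is at most $\sum_{m\leq n}\PP(\sigma=m)C_0\lambda_{n-m}\leq C(n+1)\tau^n$. Therefore
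$$-\psi_n(z)\leq-M_n(\xi,\varrho)+C(n+1)\tau^n+\EE\big[|\psi_{n-\sigma}(z_\sigma)|;\ \sigma\leq n\big].$$
We have $\log(1/\varrho)\leq C(n+1)R$ and $\psi_n(z)\leq C_0\lambda_n$. So (c) follows from (3.3).
\end{proof}

\begin{lemma}
Let $Z$ be an irreducible component of an admissible set $A$. Suppose either that $\limsup g_n(Z)^{1/n}<\theta$, or that $\theta=1$ and $g_n(Z)\to0$. Then $A$ contains a strictly smaller admissible set.
\end{lemma}

\begin{proof}
Write $g_j:=g_j(Z)$, and let $C_1,t$ be the constants attached to $A$. There are integers $N,M\geq1$ such that
$$\delta(s):=\sum_{j=N}^{N+M}s^{-j}g_j+C_1s^{-N}\sum_{m>M}(t/s)^m$$
is smaller than $1$ at $s=\theta$. Under the first hypothesis, choose $N$ large and then $M$ large. Under the second, choose $M$ large and then $N$ large. By continuity, we can fix $s\in(t,\theta)$ with $\delta:=\delta(s)<1$.

Let $Z'$ be the set of $w\in Z$ such that $\mu^w_j(A)>g_j$ for some $j\leq N+M$. It is a proper algebraic subset of $Z$. Let $A'$ be the union of $Z'$ and the other components of $A$. We shall prove that $A'$ is admissible with exponent $s$.

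We first find $b\geq1$ such that, for all $R\geq1$ and $j\leq N+M$,
$$\mu^w_j(\V_A(bR))\leq g_j\qquad\mbox{if }w\in K\cap\V_A(bR)\setminus\V_{A'}(R). \eqno(3.5)$$
Such a point $w$ lies in $\V_Z(bR)$. We may assume that $g_j<1$. Arrange the numbers $\dist(x,A)$, $x\in F^{-j}(w)$, in increasing order, and let $\ell_j(w)$ be the one of rank $d^jg_j+1$. The function $\dist(\cdot,Z)+\ell_j$ is continuous and semi-algebraic, and it vanishes only on $Z'$. By the \L ojasiewicz inequality, it is at least $ce^{-b'R}$ on $K\setminus\V_{Z'}(R)$, for some $b'$. If $b$ is large, this exceeds $2e^{-bR}$. Then $\ell_j(w)>e^{-bR}$, which is (3.5).

Now fix $R$ and $\psi\in\LL(R)$. We use the stopping times attached to $A$, $bR$ and $\psi$. For a point $w$ as in (3.5), let $\tilde\sigma$ be $N$ plus the stopping time of the orbit issued from $w_N$. By (a) and (3.5), $\PP(\tilde\sigma=j)\leq g_j$ for $N\leq j\leq N+M$. Using (b) for the larger values of $j$, we obtain
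$$\EE[s^{-\tilde\sigma};\ \tilde\sigma<\infty]\leq\delta. \eqno(3.6)$$
We also have, for every $j\geq0$,
$$|\psi_j(w)|\leq CRs^j+\EE\big[|\psi_{j-\tilde\sigma}(w_{\tilde\sigma})|;\ \tilde\sigma\leq j\big]. \eqno(3.7)$$
For $j\geq N$ this follows from $\psi_j(w)=\EE[\psi_{j-N}(w_N)]$ and (c). For $j<N$ it follows from Lemma 2.1.

Given $z\in K$, let $\sigma_0$ be its stopping time. Suppose that $\sigma_i<\infty$. If $z_{\sigma_i}\in\V_{A'}(R)$, we put $\sigma':=\sigma_i$, and all the later $\sigma_j$ are infinite. Otherwise $w:=z_{\sigma_i}$ is as in (3.5), and we put $\sigma_{i+1}:=\sigma_i+\tilde\sigma$. If the first case never occurs, we put $\sigma':=\infty$. Then $\sigma'$ satisfies (a) for $A'$. By (b) and (3.6),
$$\sum_{i\geq0}\EE[s^{-\sigma_i};\ \sigma_i<\infty]\leq C\sum_{i\geq0}\delta^i\leq C.$$
This gives $\PP(\sigma'=m)\leq Cs^m$. Finally, apply (c) at $z$, and then (3.7) at each restart. There are at most $n+1$ restarts up to time $n$, and we get
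$$|\psi_n(z)|\leq CR\Big(s^n+\sum_i\EE[s^{n-\sigma_i};\ \sigma_i\leq n]\Big)+\EE\big[|\psi_{n-\sigma'}(z_{\sigma'})|;\ \sigma'\leq n\big].$$
The first term is at most $CRs^n$. This is (c) for $A'$.
\end{proof}

\noindent{\bf End of the proof of Theorem 3.1.}
Starting from $\Sigma$, apply Lemma 3.3 as long as possible. A strictly decreasing sequence of algebraic sets is finite, so we end with an admissible set $A\subset\Sigma$ which is $\theta$-recurrent. If $\theta=1$, then $g_n(Z)\not\to0$ for every component $Z$ of $A$.

By (a), we have $\PP(\sigma=m)\leq\mu^z_m(\V_A(R))$. The functions $\varphi_n$ are uniformly bounded on $K$, so (3.1) follows from (c) and Lemma 2.2.

For (3.2), we restart one step after each stop. This gives strictly increasing times $\sigma_i$ with $z_{\sigma_i}\in\V_A(R)$. If $\sigma_i<n$, we write $\psi_{n-\sigma_i}=\Lambda\psi_{n-\sigma_i-1}$ and apply (c) again. If $\sigma_i=n$, we use $|\psi_0|\leq CR$. Thus $|\psi_n(z)|$ is at most $CR(t^n+\sum_i\EE[t^{n-\sigma_i};\ \sigma_i\leq n])$, and so
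$$|\psi_n(z)|\leq CR\Big(t^n+\sum_{m=0}^nt^{n-m}\mu^z_m(\V_A(R))\Big)\qquad\mbox{for }\psi\in\LL(R). \eqno(3.8)$$
The case $\psi=\varphi$ gives (3.2).

Let $Q$ be a nonconstant polynomial. For $T\geq1$, put $\psi^T:=\max(\log|Q|,-T)$. Divided by $\deg Q$, this function belongs to $\LL(T+C)$. The function $(\psi^T-\psi^{2T})/T$ lies between $0$ and $1$. It equals $1$ where $|Q|\leq e^{-2T}$ and vanishes where $|Q|\geq e^{-T}$. Hence (3.8) gives
$$\mu^z_n\{|Q|\leq e^{-2T}\}\leq\mu\{|Q|<e^{-T}\}+C\Big(t^n+\sum_{m=0}^nt^{n-m}\mu^z_m(\V_A(T))\Big), \eqno(3.9)$$
where $C$ depends on $Q$. If the backward orbit of $z\in K$ avoids $A$, we let $T\to\infty$ and obtain $\mu^z_n\{Q=0\}\leq Ct^n$. The same bound, with another constant, holds for $z\notin K$, since $F^{-m}(z)\subset K$ for some $m$. So (iii) implies (i). Property (i) implies (ii) because $A\subset\Sigma$ is $\theta$-recurrent, and (ii) obviously implies (iii).

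Let $\theta=1$. A point of $\E$ satisfies (iii) with $B=\E_0$. Conversely, if (i) holds, then $\mu^z_n(\Sigma)\not\to0$. Since $\Sigma$ is closed and $\mu(\Sigma)=0$, the point $z$ is exceptional.
\hfill$\square$

\section{Equidistribution of preimages: lower bounds}

\begin{theorem}
For every $z\in\C^k$ we have $\kappa(z)\leq\rho(z)\leq\kappa^+(z)$.
\end{theorem}

\begin{corollary}
We have
$$\rate\Big(\sup_K\Delta_n\Big)=\sup_{\C^k}\kappa .$$
This number is smaller than $1$ if and only if $\E_0=\emptyset$.
\end{corollary}

\begin{proof}
By Lemma 2.2, the suprema of $\kappa$ on $K$ and on $\C^k$ are equal. Theorem 4.1 therefore gives the inequality $\geq$. If $\sup\kappa<\theta\leq1$, then $A_\theta$ is empty, and (3.1) gives $\sup_K\Delta_n\leq C\theta^n$. This proves the equality. If $\E_0=\emptyset$, then $A_1$ is empty, and (3.1) gives a uniform rate $t<1$. Otherwise $\kappa=1$ on $\E_0$.
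\end{proof}

When $\E_0=\emptyset$, it follows that $d^{-n}(F^n)^*\nu_n$ tends to $\mu$ exponentially fast for {\it arbitrary} probability measures $\nu_n$ on $K$. Theorem 2.1 of \cite{D} requires a bound on their densities.

The main step in the proof of Theorem 4.1 is the following.

\begin{proposition}
If $A$ is $\theta$-recurrent and $\theta>\lambda$, then $\rho\geq\theta$ on $A$.
\end{proposition}

This is not immediate, because $A$ may meet the support of $\mu$. The mass of $\mu^z_n$ on $A$ could then be a good approximation of the mass of $\mu$ near $A$. We shall show that the backward orbits of a generic point leave a neighbourhood of $A$ quickly. On the other hand, if $\rho(z)$ is small, they must stay close to the backward orbits of $z$.

\begin{lemma}
Let $B$ be a proper algebraic set and let $\tau>\lambda$. There is $R$ such that, for almost every $y\in V$ and every $m\geq1$,
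$$\PP\big(y_j\in\V_B(R)\mbox{ for }m\leq j\leq n\big)={\rm O}(\tau^n)\qquad\mbox{as }n\to\infty.$$
\end{lemma}

\begin{proof}
Let $Q$ be a nonconstant polynomial vanishing on $B$. Let $h\in\LL_0$ be the sum of $(\deg Q)^{-1}\log|Q|$ and a constant. Choose $N$, and then $T$, such that $\delta:=\lambda_N+C_0/T<\tau^N$. The set $W:=\{h\leq-T\}$ contains $K\cap\V_B(R)$ for large $R$.

Say that a function $g\geq0$ on $K$ has {\it size $a$} if $g\leq-v$ for some $v\in a\LL$ with $v\leq0$ on $V$ and $\langle\mu,v\rangle\geq-C_0a$. Since $\ind_W\leq-h/T$, the function $\ind_W$ has size $1/T$. Suppose that $g$ has size $a$, and write $\Lambda^Nv=a\lambda_Nv'-c$ with $v'\in\LL_0$. Then $0\leq c\leq-\langle\mu,v\rangle\leq C_0a$. Hence
$$\ind_W\Lambda^Ng\leq-a\lambda_Nv'+c\ind_W\leq-\big(a\lambda_Nv'+C_0aT^{-1}h\big),$$
and $\ind_W\Lambda^Ng$ has size $\delta a$.

Put $G_0:=\ind_W$ and $G_{i+1}:=\ind_W\Lambda^NG_i$. Then $G_i$ has size $\delta^i/T$. So $\sum_i\tau^{-Ni}G_i\leq-v$ on $K$ for a p.s.h.\ function $v$ on $\C^k$. For almost every $y$, all the values $\Lambda^mv(y)$ are finite. For $n\geq m+Ni$, the probability in the statement is at most $\Lambda^mG_i(y)\leq-\tau^{Ni}\Lambda^mv(y)$.
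\end{proof}

\begin{lemma}
Let $z\in K$ and $t>\rho(z)$. For almost every $y\in\Ball(z,1/2)$, there are random backward orbits $(z_n)$ of $z$ and $(y_n)$ of $y$ such that, for every $\epsilon>0$,
$$\sum_nt^{-n}\,\PP\big(\|z_n-y_n\|>\epsilon\big)<\infty .$$
\end{lemma}

\begin{proof}
For almost every unit vector $\xi$, the real segment $\{z+s\xi:\ 0<s\leq1\}$ avoids all the sets $F^m(\Sigma)$. Lifting it step by step, we obtain smooth paths $\gamma_n(s)$, depending on the first $n$ letters, which form a random backward orbit of $z+s\xi$ for each $s$. They extend continuously to $s=0$, since the fibres of $F^{-n}$ are finite and vary continuously. The points $z_n:=\gamma_n(0)$ form a random backward orbit of $z$. Put
$$I_n(\xi):=\int_0^1\EE\big[\|\gamma_n'(s)\|^2\big]\,s\log(1/s)\,{\rm d}s.$$
The function $\varphi$ is uniformly strictly p.s.h.\ on $V$. So, on the unit disc of a generic complex line through $z$, the Laplacian of $\varphi_n$ is at least $c$ times the mean squared norm of the derivatives of the $d^n$ inverse branches. We apply Jensen's formula on each such disc and average over the lines. This gives
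$$\int I_n(\xi)\,{\rm d}\xi\leq C\big(C_0\lambda_n-\varphi_n(z)\big).$$
Since $t>\rho(z)$, the series $\sum_nnt^{-n}I_n(\xi)$ converges for almost every $\xi$.

Fix such a vector $\xi$ and a number $0<s_*<1/2$. Put $y:=z+s_*\xi$, $y_n:=\gamma_n(s_*)$ and $s_n:=\exp(-n^2\beta^{-n})$. By Lemma 2.3(iii), the connected set $\gamma_n([0,s_n])$ is covered by $d^n$ balls of radius $Ce^{-n^2}$. Its diameter therefore tends to $0$ uniformly. For large $n$, the Cauchy--Schwarz inequality gives
$$\EE\big[\|y_n-\gamma_n(s_n)\|^2\big]\leq I_n(\xi)\int_{s_n}^{1/2}\frac{{\rm d}s}{s\log(1/s)}\leq CnI_n(\xi).$$
The lemma follows from Chebyshev's inequality.
\end{proof}

\noindent{\bf Proof of Proposition 4.3.}
Let $z\in A\cap K$, and suppose that $\rho(z)<t<\theta$. For each component $Z$ of $A$, choose $n_Z\geq1$ with $g_{n_Z}(Z)\geq t^{n_Z}$. Put $N:=\max n_Z$ and $B:=\bigcup_{j\leq N}F^j(A)$. Fix $\tau\in(\lambda,t)$, and take $R$ as in Lemma 4.4. Choose a point $y$ and orbits $(z_n)$, $(y_n)$ satisfying the conclusions of Lemmas 4.4 and 4.5.

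We define another probability measure $\widetilde\PP$ on the words, block by block. Suppose that the first $m$ letters have been chosen and that $z_m\in A$. Take a component $Z$ containing $z_m$, and choose the next $n_Z$ letters uniformly among those for which $z_{m+n_Z}\in A$. Then $\widetilde\PP$-almost surely $z_n\in B$ for all $n$. At each block we retain a proportion at least $t^{n_Z}$ of the possible choices. Hence, for every event $H$ depending on the first $n$ letters,
$$\widetilde\PP(H)\leq t^{-n-N}\,\PP(H).$$

By Lemma 4.5 and the Borel--Cantelli lemma, $\widetilde\PP$-almost surely we have $\|z_n-y_n\|\leq e^{-R}$ for all large $n$. So $y_n\in\V_B(R)$ for all large $n$. But Lemma 4.4 gives, for each $m\geq1$,
$$\widetilde\PP\big(y_j\in\V_B(R)\mbox{ for }m\leq j\leq n\big)={\rm O}\big((\tau/t)^n\big)\longrightarrow0.$$
This is a contradiction.
\hfill$\square$

\medskip
\noindent{\bf End of the proof of Theorem 4.1.}
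Suppose that $\theta:=\kappa(z)>\lambda$. By Theorem 3.1, the backward orbit of $z$ meets $A_\theta$. Proposition 4.3 and Lemma 2.2 then give $\rho(z)\geq\theta$.

Next, let $\kappa^+(z)<\theta\leq1$, and apply (3.2) with $R=e^{\sqrt n}$. For $m\leq n$ we have $\V_A(R)\subset\V_\Sigma(e^{\sqrt m})$, so $\mu^z_m(\V_A(R))\leq C\theta^m$. Hence $\Delta_n(z)\leq Ce^{\sqrt n}\theta^n$, and $\rho(z)\leq\theta$.
\hfill$\square$

\section{Diophantine conditions}

The backward orbit of a non-exceptional point never meets $\E_0$, but it may come extremely close to it. This is the only obstruction to an exponential speed.

\begin{theorem}
The measures $\mu^z_n$ tend to $\mu$ exponentially fast, that is, $\rho(z)<1$, if and only if
$$\sup_{n\geq0}\,\langle\mu^z_n,h_{\E_0}^s\rangle<\infty\qquad\mbox{for some }s>0.$$
\end{theorem}

Following \cite{DNS}, we say that $\mu$ is {\it moderate} if $\mu\{v<-T\}\leq Ce^{-cT}$ for all $v\in\LL_0$ and $T>0$.

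\begin{theorem}
If $\mu$ is moderate, then $\rho(z)=\kappa^+(z)$ for every $z\in\C^k$. This is the case when the graph of $F$ is a sum of graphs of polynomial maps.
\end{theorem}

Both proofs use the following quantitative form of Proposition 4.3.

\begin{lemma}
Let $A$ be $\theta$-recurrent and let $\lambda<t<\theta$. There is $s>0$ such that $\Phi_t\leq C-c\,h_A^s$ on $K$. Moreover, if $z\in K$ and $\rho(z)<t$, then $\langle\mu^z_m,\Phi_t\rangle={\rm O}(t^m)$.
\end{lemma}

\begin{proof}
Put $\Psi:=\sup_K\Phi_t-\Phi_t$, and let $\omega(R)$ be the infimum of $\Psi$ on $K\cap\V_A(R)$. By Proposition 4.3, $\Psi=+\infty$ on $A\cap K$. Since $\Psi$ is lower semicontinuous, $\omega(R)$ tends to $+\infty$ with $R$.

From $\Phi_t=\sum_{n<j}t^{-n}\varphi_n+t^{-j}\Lambda^j\Phi_t$ we get $\Psi\geq t^{-j}\Lambda^j\Psi-C_j$ on $K$, for some constant $C_j$. For each component $Z$ of $A$, choose $j$ with $g_j(Z)\geq2t^j$, and apply (2.2) with $B=Z$. We obtain $\omega(R)\geq2\omega(cR)-C$ for large $R$, with $0<c<1$. Hence $\omega(R)\geq c'R^s$ for large $R$, where $s=\log2/\log(1/c)$. This proves the first assertion. The second follows from $\Lambda^m\Phi_t(z)=\sum_nt^{-n}\varphi_{n+m}(z)$.
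\end{proof}

\noindent{\bf Proof of Theorem 5.1.}
Suppose that $\rho(z)<t<1$. The set $\E_0$ is $1$-recurrent, so Lemma 5.3 gives
$$c\,\langle\mu^z_m,h_{\E_0}^s\rangle\leq C-\langle\mu^z_m,\Phi_t\rangle\leq C.$$

Conversely, assume the moment condition, and take $A=A_1$ and $t<1$ from Theorem 3.1. The set $A$ is covered by the increasing sequence of algebraic sets $F^j(\E_0)$, so it lies in one of them. For this $j$ and large $R$, (2.2) gives
$$\mu^z_m(\V_A(R))\leq d^j\mu^z_{m+j}(\V_{\E_0}(cR))\leq CR^{-s}.$$
It remains to apply (3.1) with $R=t^{-n/2}$.
\hfill$\square$

\medskip
\noindent{\bf Proof of Theorem 5.2.}
Assume that $\mu$ is moderate and that $\rho(z)<t<\theta\leq1$. By Theorem 4.1, it is enough to show that $\kappa^+(z)\leq\theta$. Put $\Phi:=\Phi_t$ and $\Phi^T:=\max(\Phi,-T)$. Since $\langle\mu,\Phi\rangle=0$, we have $\langle\mu,\Phi^T\rangle=\langle\mu,\Phi^T-\Phi\rangle\leq Ce^{-cT}$. We apply Lemma 2.1 to $\Phi^T$ and Lemma 5.3 to $\Phi$, and get
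$$\mu^z_m\{\Phi\leq-T-1\}\leq\langle\mu^z_m,\Phi^T-\Phi\rangle\leq Ce^{-cT}+Ct^m .$$
By Lemma 5.3 for $A=A_\theta$, it follows that $\mu^z_m(\V_A(R))\leq Ce^{-cR^s}+Ct^m$ for all $m$ and all $R\geq1$. We insert this bound in (3.9), with $Q=P$ and $T=\frac13e^{\sqrt n}$. For large $n$, the set $K\cap\V_\Sigma(e^{\sqrt n})$ is contained in $\{|P|\leq e^{-2T}\}$. The terms $\mu\{|P|<e^{-T}\}$ and $e^{-cT^s}$ decay faster than any exponential. So $\mu^z_n(\V_\Sigma(e^{\sqrt n}))={\rm O}(\theta^n)$, as required.

Suppose now that the graph is a sum of graphs of polynomial maps. We use an argument of the kind given in \cite{DNS} for maps. The Jacobians are bounded on $V$, so there is $L>1$ such that $\int_V\Lambda g\leq L\int_Vg$ for all $g\geq0$, the integrals being taken for Lebesgue measure. Let $v\in\LL_0$ and $g:=\max(v,-T)-v$. The uniform exponential integrability of a compact family of p.s.h.\ functions \cite[Theorem 4.4.5]{H} gives $\int_Vg\leq Ce^{-cT}$. By Lemma 2.1, the mean of $\Lambda^ng$ on $V$ differs from $\langle\mu,g\rangle$ by at most $C\lambda_n$. Therefore
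$$\mu\{v<-T-1\}\leq\langle\mu,g\rangle\leq C\big(L^ne^{-cT}+l^{-n}\big).$$
Taking for $n$ the integer part of $cT/(2\log L)$ shows that $\mu$ is moderate.
\hfill$\square$

\medskip
At algebraic points, Liouville's inequality provides the Diophantine condition.

\begin{corollary}
If $F$ is defined over $\Qbar$ and $z\in\Qbar^k$, then $\kappa(z)\leq\rho(z)\leq\sqrt{\kappa(z)}$. In particular, the speed is exponential at every non-exceptional algebraic point.
\end{corollary}

\begin{proof}
Let $\kappa(z)<\theta\leq1$, so that the backward orbit of $z$ avoids $A=A_\theta$. We choose $\Sigma$ defined over $\Qbar$. The sets constructed in Lemma 3.3 are then defined over $\Qbar$, and so is $A$. Take a number field over which $z$, the components of the graph, and finitely many generators $Q$ of the ideal of $A$ are defined.

Each coordinate of a point $x\in F^{-1}(y)$ is a root of a polynomial $X^d+\sum a_j(y)X^{d-j}$, where $a_j$ has coefficients in this field and degree at most $j/l$. So at each place $\nu$ we have $\|x\|_\nu\leq c_\nu\max(1,\|y\|_\nu)^{1/l}$, with $c_\nu=1$ for almost all $\nu$. The backward orbit of $z$ is therefore bounded at each place, and bounded by $1$ at almost all places.

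For each generator $Q$, the product of the nonzero values $Q(x)$, $x\in F^{-m}(z)$, lies in the number field. By the product formula, its complex modulus is at least $C^{-d^m}$. As $Q$ is bounded on $K$, we deduce that
$$\big\langle\mu^z_m,\ \ind_{\{Q\neq0\}}\log^+(1/|Q|)\big\rangle\leq C.$$
At each point $x\in K\setminus A$, some generator satisfies $0<|Q(x)|\leq C\dist(x,A)$. Hence $\langle\mu^z_m,h_A\rangle\leq C$ for all $m$. Then (3.1) gives $\Delta_n(z)\leq CR\theta^n+C(n+1)/R$, and we take $R=\theta^{-n/2}$. The last assertion holds because $\E=\{\kappa=1\}$.
\end{proof}

\begin{examples}
Each inequality in Theorem 4.1 can be strict, already for $k=1$.

Consider the correspondence with graph $\{(\zeta^2-\zeta,\zeta^3):\ \zeta\in\C\}$. Its exceptional set $\E$ is countable and has no isolated point \cite[Examples 3.11]{D}. Let $\epsilon_n$ be any positive sequence tending to $0$. The functions $\Delta_n$ are continuous, so the set of $z$ with $\Delta_n(z)>\epsilon_n$ for infinitely many $n$ is a $G_\delta$. It contains $\E$, and is therefore residual in the perfect set $\overline\E$. Hence it contains uncountably many non-exceptional points. Thus the convergence $\mu^z_n\to\mu$ can be arbitrarily slow. For $\epsilon_n=1/n$, these points satisfy $\kappa(z)<\rho(z)=1$.

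Consider next the graph $\{(\zeta^2,\zeta^3+100\zeta):\ \zeta\in\C\}$. We have $d=3$ and $l=3/2$, and $0\in\Sigma$ because the graph has a node above $0$. The disc $\{|y|\leq200\}$ is invariant by $F^{-1}$. By Rouch\'e's theorem, each point $y$ of this disc has a preimage of modulus at most $|y|^2/2500$. Following such preimages during the last $\lceil2\sqrt n\,\rceil$ steps, we find that $\mu^z_n(\V_\Sigma(e^{\sqrt n}))\geq3^{-\lceil2\sqrt n\,\rceil}$ for $z$ in the disc and $n$ large. So $\kappa^+=1$ on the disc, whereas $\rho=\lambda\leq2/3$ almost everywhere. The hypothesis on $\mu$ in Theorem 5.2 cannot be removed.
\end{examples}

\section{Polynomial maps and endomorphisms of $\P^k$}

Suppose that $F$ is a polynomial map $f$ with $l>1$. By a {\it periodic variety} we mean a proper irreducible algebraic set $B$ with $f^p(B)=B$ for some $p\geq1$. The smallest such $p$ is its period. If $m_B$ is the local degree of $f^p$ at a generic point of $B$, put
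$$\kappa_B:=\Big(\min_{w\in B}\mu^w_p(B)\Big)^{1/p}=\frac1d\big(m_B\deg(f^p|_B)\big)^{1/p}.$$
Local degrees and degrees are multiplicative along the cycle, so $\kappa_{f(B)}=\kappa_B$.

\begin{theorem}
For every $z\in\C^k$ we have
$$\rho(z)=\kappa(z)=\max\Big(\lambda,\ \sup_{B\ni z}\kappa_B\Big),$$
where $B$ runs through the periodic varieties containing $z$. For $\lambda<\theta\leq1$, the set $\E_\theta:=\{\rho\geq\theta\}$ is a finite union of cycles of periodic varieties with $\kappa_B\geq\theta$, and
$$\Delta_n(z)\leq C\big(1+h_{\E_\theta}(z)\big)\theta^n\qquad\mbox{for }z\in K\mbox{ and }n\geq0.$$
\end{theorem}

\begin{proof}
Put $A:=A_\theta$ and $S:=\{\kappa\geq\theta\}=\bigcup_mf^m(A)$. If $z$ lies on a periodic variety $B$, then $\mu^z_{jp}(B)\geq\kappa_B^{jp}$ for all $j$. So $z\in S$ if $\kappa_B\geq\theta$, by Theorem 3.1.

Conversely, let $z\in S$. Among the components $Z$ of $A$ such that $z\in f^m(Z)$ for some $m$, choose one of maximal dimension. Take a point $w\in Z$ outside a countable union of proper algebraic subsets of $Z$. If $f^{-n}(w)$ meets a component $Z'$ of $A$, then $Z\subset f^n(Z')$, and the maximality of $\dim Z$ forces $Z=f^n(Z')$. Since $A$ is $\theta$-recurrent, some component $Z'$ satisfies $\limsup\mu^w_n(Z')^{1/n}\geq\theta$. In particular $f^n(Z')=Z$ for infinitely many $n$. So $Z$ is periodic, say of period $p$, and these integers are $n_0+jp$ with $j\geq0$. By the choice of $w$,
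$$\mu^w_{n_0+jp}(Z')\leq\mu^w_{jp}(Z)=\kappa_Z^{jp}.$$
Therefore $\kappa_Z\geq\theta$. Thus $S$ is the union of the cycles of the periodic components $Z$ of $A$ with $\kappa_Z\geq\theta$. Since $\theta$ is arbitrary, we have also proved the formula for $\kappa(z)$.

The set $S$ is algebraic, contains $A$, and satisfies $f(S)=S$. Let $L\geq1$ be a Lipschitz constant for $f$ on $V$. For $z\in K\setminus S$ and $m\leq n$, we have $h_A\leq h_S\leq h_S(z)+n\log L$ on $f^{-m}(z)$. With $R:=1+h_S(z)+n\log L$, the sum in (3.1) vanishes. Since $t<\theta$, we obtain $\Delta_n(z)\leq C(1+h_S(z))\theta^n$. So $\kappa(z)<\theta$ implies $\rho(z)\leq\theta$. Together with Theorem 4.1, this gives $\rho=\kappa$ and $S=\E_\theta$.
\end{proof}

\begin{corollary}
Let $f$ be a holomorphic endomorphism of $\P^k$ of algebraic degree $q\geq2$, with equilibrium measure $\mu$. For every $x\in\P^k$,
$$\max\Big(\frac1q,\ \limsup_{n\to\infty}\big\|q^{-kn}(f^n)^*\delta_x-\mu\big\|_{({\cal C}^2)^*}^{1/n}\Big)=\max\Big(\frac1q,\ \sup_{B\ni x}\frac{m_B^{1/p}}{q^{\codim B}}\Big),$$
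where $B$ runs through the periodic varieties containing $x$, and $p$ is the period of $B$.
\end{corollary}

\begin{proof}
Denote the left side by $\rho_f(x)$, and put $\mu^x_n:=q^{-kn}(f^n)^*\delta_x$. Let $\tilde f$ be a homogeneous lift of $f$ to $\C^{k+1}$. It has $l=q$ and $\lambda=1/q$. Denote its measures by $\tilde\mu^z_n$ and $\tilde\mu$. Let $\pi$ be the projection onto $\P^k$, and choose $z\in\pi^{-1}(x)$ with $\|z\|=2$. The backward orbits of the points of $\Ball(z,1)$ stay in a compact subset of $\C^{k+1}\setminus\{0\}$. We have $\pi_*\tilde\mu^z_n=\mu^x_n$ and $\pi_*\tilde\mu=\mu$. Hence $\rho_f(x)\leq\rho(z)$.

For $\tilde f$ we can take $\Sigma$ to be a cone. Then the sets $\{\kappa\geq\theta\}$ are cones, and so are their components. The cone over a periodic variety $B$ of $f$ has invariant $\kappa_B=m_B^{1/p}q^{-\codim B}$, because $f^p|_B$ has degree $q^{p\dim B}$. By Theorem 6.1, $\rho(z)$ equals the right side of the formula. This proves the inequality $\leq$.

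For the other inequality, suppose that $x\in B$ and $\rho_f(x)<t<\kappa_B$. The cone $A$ over the cycle of $B$ is $\kappa_B$-recurrent. Put $\psi:=\log\|\cdot\|\in\LL$. The function $q^{-1}\psi\circ\tilde f-\psi$ has the form $v\circ\pi$, with $v$ smooth on $\P^k$. It follows that
$$\psi_n(z)=q^{-1}\psi_{n-1}(z)-\langle\mu^x_n-\mu,v\rangle .$$
Hence $\rate|\psi_n(z)|\leq\rho_f(x)<t$. The form ${\rm dd^c}\psi$ is the pull-back of the Fubini--Study form. So the proof of Lemma 4.5, with $\psi$ in place of $\varphi$, gives the conclusion of that lemma with $\|z_n-y_n\|$ replaced by the distance from $\pi(z_n)$ to $\pi(y_n)$.

We now repeat the proof of Proposition 4.3. The set $\bigcup_{j\leq N}\tilde f^j(A)$ used there is the cone $A$ itself. Since the $y_n$ are bounded, $y_n$ is close to $A$ as soon as $\pi(y_n)$ is close to $\pi(z_n)\in\pi(A\setminus\{0\})$. We reach the same contradiction.
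\end{proof}

\end{document}
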